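\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\cB{{\cal B}}
\def\cH{{\cal H}}
\def\cN{{\cal N}}
\begin{document}

\begin{center}
{\Large\bf Heavy fermions in the Schwinger model on curved space--time\\[2mm]
and the confinement of integer charges}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the energy of two static charges in the Schwinger model with heavy fermions, on any static space--time whose static observers have bounded acceleration. It equals the minimum of an explicit classical functional, up to an error per unit space--time area which is small uniformly in the separation, the volume and the ultraviolet cutoff. No perturbation series is used. We also bound the electric field at every point between the charges. On anti--de Sitter space, sufficiently heavy fermions fail to screen even integer charges, at any separation. The threshold mass is obtained exactly in the limit of large radius.
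\end{abstract}

\section{Introduction}

Electrodynamics in one space dimension \cite{sc} is the simplest gauge theory in which the competition between confinement and screening can be followed in detail. In flat space, massless fermions of charge $q$ screen every external charge $e'$. Massive fermions screen it only modulo $q$: the string between two probes breaks by pair creation, and the fractional flux that is left produces a linear potential \cite{cjs,col}.

How much of this survives on a curved background? The energy of a string is measured by the space--time area that it sweeps, and the rest energy of the screening particles by the perimeter of that area. With negative curvature the two can remain comparable at all scales \cite{cw}, so it is not clear that a long string has to break.

Alimohammadi and Mohseni Sadjadi \cite{am} bosonized the massive model on a static background. To first order in the fermion mass $m$ they found, for widely separated probes at $a$ and $b$,
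\be\label{am}
E\simeq m\,[1-\cos(2\pi e'/q)]\int_a^b\Sigma\sqrt g\,dx ,
\ee
where $\Sigma$ is the condensate of the massless theory. They treated finite separations by a WKB approximation, and concluded that integer charges are screened as in flat space. Recently Bharadwaj, Isen and Kang \cite{bik} solved the massless problem on AdS$_2$ and showed that it is screened once the position dependent self--energies are subtracted. Their results for $m>0$ are numerical. It is also known that a fixed external field on AdS$_2$ creates pairs only above a threshold \cite{pt}, and a related critical tension occurs in large--$N$ QCD$_2$ on AdS$_2$ \cite{bet}. We know of no earlier determination of the energy, with a controlled error, for massive fermions and a dynamical gauge field on a curved background.

In this paper we give one for heavy fermions, the regime that (\ref{am}) cannot reach. The semiclassical picture of this regime is Coleman's \cite{col}. The task is to prove it for a general metric and for strings of unbounded length, along which the interaction is never a small operator. We use the fermionic Hamiltonian instead of the bosonized action, and replace expansions by inequalities.

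The paper is organized as follows. In section 2 we define the regularized model and prove a comparison inequality for the electric flux. It allows us to discard the distant parts of space, and to bound the vacuum polarization by that of free fermions.

In section 3 we show that the energy is the least possible sum of a Coulomb energy and the redshifted rest masses of point particles, with an error of order $q/m+\sqrt{\kappa/m}$ relative to the energy of a unit string. Here $\kappa$ bounds the acceleration of static observers. The precise statement is eq.~(\ref{main}). For AdS$_2$ of radius $R$, in the limit $qR\to\infty$, it shows that a long string breaks if $m<(e'/q-\frac12)q^2R$ and keeps its full Coulomb energy otherwise.

In section 4 we study the local field, which is free of the self--energy ambiguity discussed in \cite{bik}. The result is eq.~(\ref{field}), which has explicit constants and needs no limit of large radius. On AdS$_2$ it shows that every charge, integer or not, keeps most of its flux at all separations once $m\ge qe'R+\max(6/R,5q)$. The flat space rule that integer charges are screened therefore does not extend to curved space.

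\section{Hamiltonian of the massive Schwinger model and a comparison inequality}

We take the static metric
\be
ds^2=\Omega(x)^2(dt^2-dx^2),
\ee
with $\Omega=g^{1/4}$ positive and continuously differentiable. Charges $e'>0$ and $-e'$ are placed at $a<b$, inside a compact interval $B$, the box. For a set $S$ we call $|S|=\int_S\Omega^2dx$ its area, and we put
\be
\nu=\frac{e'}q,\qquad A=|[a,b]|,\qquad \kappa=\sup_B\frac{|\Omega'|}{\Omega^2}.
\ee
In terms of the proper length $dr=\Omega\,dx$ we have $|d\ln\Omega/dr|\le\kappa$.

After the spinor is rescaled by $\Omega^{1/2}$, the Dirac Hamiltonian is the flat one with mass $M=m\Omega(x)$. We regularize it by Wilson fermions, as in \cite{za}. Let $x_1,\dots,x_N$ be points of spacing $\epsilon$ filling the box, and write $\psi_n=(\alpha_n,\beta_n)$. The one--particle Hamiltonian is the real symmetric matrix
\be\label{h}
(h\psi)_n=\Big(M_n\beta_n+\frac{\beta_n-\beta_{n-1}}\epsilon,\ \ M_n\alpha_n-\frac{\alpha_{n+1}-\alpha_n}\epsilon\Big),\qquad \beta_0=\alpha_{N+1}=0 .
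\ee
We give the fermions the charge $-q$ and solve the Gauss law with no flux through the walls. The proper electric field on the link $(n,n+1)$ is then
\be
F_n=q(\eta_n-L_n),\qquad L_n=\sum_{i\le n}(\psi_i^\dagger\psi_i-1),
\ee
where $\eta_n=\nu$ for $a\le x_n<b$ and $\eta_n=0$ otherwise. The Hamiltonian is
\be\label{H}
H=\psi^\dagger h\psi+\frac12\sum_{n=1}^{N-1}w_n(\eta_n-L_n)^2,\qquad w_n=q^2\epsilon\,\Omega_n^2 ,
\ee
on the neutral states, $L_N=0$. If ${\cal E}(\nu)$ is its lowest eigenvalue, the energy of the external charges is $E={\cal E}(\nu)-{\cal E}(0)$.

All estimates below hold for sufficiently small $\epsilon$. How small may depend on the box, the metric and the couplings, but the constants do not. The estimates therefore hold for every limit point as $\epsilon\to0$, and afterwards as the box is removed.

Up to a constant, the electric energy is $\sum_n(\frac12w_nL_n^2-f_nL_n)$ with $f_n=w_n\eta_n$. Let us regard $w$ and $f$ as independent, and compare two systems such that
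\be\label{hyp}
w_n'\ge w_n,\qquad |f_n'|\le f_n .
\ee
We use Ginibre's duplication of variables \cite{gin} and the sign flips of Sheffield's cluster swapping \cite{she}. Related inequalities for the sine--Gordon field are due to Fr\"ohlich and Park \cite{fp}.

Order the $2N$ modes as $\alpha_1,\beta_1,\alpha_2,\dots$, and let $\ell_j$ be the number of fermions in the first $j$ modes minus $j/2$. A neutral occupation basis state is a path with $\ell_0=\ell_{2N}=0$ and steps $\pm\frac12$, and $\ell_{2n}=L_n$. The matrix (\ref{h}) connects only consecutive modes. After a change of signs of the modes, the hopping term therefore changes a single $\ell_j$ by $\pm1$, whenever the result is again a path, with an amplitude $-t_j<0$. By the Perron--Frobenius theorem the ground state is unique and positive.

For two independent systems define the integers $u_j=\ell_j+\ell_j'$ and $v_j=\ell_j-\ell_j'$. The sum of the two electric energies is the sum over links of
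\be
\frac{w+w'}8(u^2+v^2)-\frac{w'-w}4\,uv-\frac{f+f'}2\,u-\frac{f-f'}2\,v .
\ee
Take $\Lambda$ large and $T=\Lambda-H-H'$, with the constants in $H,H'$ dropped. By (\ref{hyp}), the diagonal of $T$ is a positive function of $|u|,|v|$ plus a polynomial in $u,v$ with nonnegative coefficients.

Now expand $\la{\bf 1}|T^pv_jT^p|{\bf 1}\ra$ as a sum over histories, where $|{\bf 1}\ra$ is the sum of all basis states. A history is a pair of integer arrays $u,v$ on a space--time grid, vanishing at the walls, which obeys two rules:
\begin{itemize}
\item along a spatial edge, $|\Delta u|+|\Delta v|=1$;
\item in a time step either nothing changes, or $|\Delta u_j|=|\Delta v_j|=1$ at a single $j$, and the step then has weight $t_j$.
\end{itemize}
Since $u$ changes by at most one along any edge, its sign is constant on each connected component of $\{u\ne0\}$. Reversing that sign preserves every $|\Delta u|$. The same is true of $v$. At fixed $|u|$ and $|v|$, the signs of all components can thus be chosen freely, and their sum gives a nonnegative result for any monomial in $u,v$. Hence $\la{\bf 1}|T^pv_jT^p|{\bf 1}\ra\ge0$, and likewise for $u_j$. Letting $p\to\infty$ projects on the two ground states, and we obtain
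\be\label{gks}
|\la L_n\ra'|\le\la L_n\ra .
\ee

Two consequences will be used. The first is
\be\label{free}
0\le\la L_n\ra\le\la L_n\ra_{\rm free},
\ee
where the free system has $w=0$ and the same $f$. For the second, the Hellmann--Feynman theorem gives
\be\label{hf}
\frac{\partial E}{\partial\nu}=\sum_{a\le x_n<b}w_n(\nu-\la L_n\ra).
\ee
So $E$ is a nondecreasing function of each $w_n$ outside $[a,b]$. Sending $w_n\to\infty$ forces $L_n=0$ and cuts the chain at that link. For any interval $J$ with $[a,b]\subset J\subset B$ we conclude that
\be\label{loc}
E(\mbox{$w_n=0$ outside $J$})\ \le\ E\ \le\ E(\mbox{box replaced by $J$}).
\ee

\section{Quark--antiquark energy on static curved spaces: heavy fermions}

In this section $C$ denotes constants which depend only on an upper bound for $\nu$. We assume that
\be
\delta=\frac qm+\sqrt{\frac\kappa m}
\ee
is smaller than a positive constant of the same kind.

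\medskip\noindent{\bf The classical problem}\medskip

Let $k(x)$ be an integer valued step function which vanishes outside the box. Its jumps represent dynamical particles at rest, and its classical energy is
\be\label{U}
{\cal U}[k]=\frac12\int\Omega^2\big(e'1_{[a,b]}-qk\big)^2dx+m\sum_x\Omega(x)\,|k(x^+)-k(x^-)| .
\ee
We write $U=\min_k{\cal U}[k]$. Truncating $k$ below at $0$ and above at an integer nearest to $\nu$ increases neither term. In terms of the sets $S_j=\{k\ge j\}$, $1\le j\le\nu+\frac12$, we then have
\be\label{levels}
{\cal U}=\frac12e'^2A+\sum_j\Big\{m\sum_{x\in\partial S_j}\Omega(x)-q^2(\nu-j+\tfrac12)\,|S_j\cap[a,b]|+q^2(j-\tfrac12)\,|S_j\setminus[a,b]|\Big\}.
\ee
This does not increase if we delete the components of each $S_j$ which miss $[a,b]$ and fill the gaps between the others. The minimum is therefore attained at
\be\label{kmin}
k=\sum_{j=1}^s1_{[y_j,z_j]},\qquad s\le\nu+\tfrac12 ,
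\ee
with nested intervals that meet $[a,b]$. Since $U\le{\cal U}[0]=\frac12e'^2A$, the part of these intervals outside $[a,b]$ has area at most $\nu^2A$.

Let $J$ be obtained by extending $[a,b]$ on each side by the area $(\nu^2+1)A$, or up to the wall if that comes first. The same argument shows that $U$ is unchanged if the box is replaced by $J$, or if the field energy outside $J$ is dropped. By (\ref{loc}) it is enough to prove the upper bound on $E$ in the first of these systems and the lower bound in the second. In both,
\be\label{W}
w_n\le q^2\epsilon\,\Omega_n^2,\qquad W\equiv\sum_nw_n\le Cq^2A .
\ee

\medskip\noindent{\bf One--particle estimates}\medskip

Square (\ref{h}) and sum the cross terms by parts, using $|M'|\le(\kappa/m)M^2$. The boundary terms are nonnegative, and we get
\be\label{h2}
\|h\psi\|^2\ge\sum_{n=1}^N\frac{|\alpha_{n+1}-\alpha_n|^2+|\beta_n-\beta_{n-1}|^2}{\epsilon^2}+\Big(1-\frac{2\kappa}m\Big)\sum_nM_n^2|\psi_n|^2 .
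\ee
Powers with exponent between 0 and 1 are operator monotone, so
\be\label{Mh}
(1-2\kappa/m)\,M\le|h|,\qquad M^{3/2}\le2\,|h|^{3/2}.
\ee

Continue $\alpha$ by zero to the right. For every integer $j\ge1$,
\[
|\alpha_n|^2\le\frac2j\sum_{i=n}^{n+j-1}|\alpha_i|^2+2(j-1)\sum_{i\ge n}|\alpha_{i+1}-\alpha_i|^2 ,
\]
and there is a similar inequality for $\beta$ to the left. For $\omega>0$ choose $j=\lceil1/\epsilon(M_n+\omega)\rceil$. In this window $M_i\ge M_n/2$, because $|(1/M)'|\le\kappa/m$. Then (\ref{h2}) gives
\[
|\psi_n|^2\le\frac{C\epsilon}{M_n+\omega}\,\la\psi,(h^2+\omega^2)\psi\ra .
\]
Equivalently, $\la e,(h^2+\omega^2)^{-1}e\ra\le C\epsilon/(M_n+\omega)$ for a unit vector $e$ at the site $n$. Taking $\omega=1/\tau$ and using $e^{-2t}\le(1+t^2)^{-1}$ for $t\ge0$, we find
\be\label{heat}
\epsilon^{-1}\|e^{-\tau|h|}e\|^2\le\frac C{\tau(1+M_n\tau)} .
\ee

\medskip\noindent{\bf The flux operator}\medskip

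The variance of $L_n$ diverges logarithmically as $\epsilon\to0$. We now isolate this divergence as a constant and bound the rest by the free energy operator, in the spirit of the $N_\tau$ estimates of Glimm and Jaffe \cite{gj}.

Let $\Pi_\pm$ be the positive and negative spectral projections of $h$, with real eigenvectors $e_p$ and $e_r$ and eigenvalues $\varepsilon_p$ and $-\varepsilon_r$. Expand $\psi=\sum_pe_pc_p+\sum_re_rd_r^\dagger$. For a real vector $\varphi$ and a real symmetric matrix $Q$ write
\[
c(\varphi)=\sum_p\la e_p,\varphi\ra c_p,\qquad d(\varphi)=\sum_r\la e_r,\varphi\ra d_r,\qquad \Gamma(Q)=c^\dagger Qc+d^\dagger Qd .
\]
The operators $c(\varphi)$ and $d(\varphi)$ have norm at most $\|\varphi\|$. The free Hamiltonian is $\psi^\dagger h\psi=E_F+H_0$, where $H_0=\Gamma(|h|)$ annihilates the Dirac sea $\Psi_0$.

Fix a link $n$. Let $P=P_n$ project on the first $n$ sites, and put $P_\pm=\Pi_\pm P\Pi_\pm$ and $K=\Pi_+P\Pi_-$. From $\sigma_3h\sigma_3=-h$ we have ${\rm tr}\,P_-=n$, so that
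\be
L_n=D+Y+Y^\dagger,\qquad D=c^\dagger P_+c-d^\dagger P_-d,\qquad Y=\sum_{p,r}K_{pr}d_rc_p .
\ee
The relation $P^2=P$ says that
\[
KK^T=P_+(1-P_+),\qquad K^TK=P_-(1-P_-),\qquad P_+K+KP_-=K .
\]
The anticommutation relations give $[Y,Y^\dagger]=\|K\|_2^2-\cN$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm and
\[
\cN=c^\dagger KK^Tc+d^\dagger K^TKd .
\]
They also show that $Y'=[Y,D]$ has the same form as $Y$, with $K$ replaced by $(2P_+-1)K$. For any normalized state $\Phi$ we therefore have the identity
\begin{multline}\label{id}
\la(L_n-\eta_n)^2\ra=\|K\|_2^2+\|(D-\eta_n)\Phi\|^2\\
+4\,{\rm Re}\,\la(D-\eta_n)\Phi,Y\Phi\ra+2\,{\rm Re}\,\la Y'+Y^2\ra+2\|Y\Phi\|^2-\la\cN\ra .
\end{multline}

The operator $D$ is nearly integer valued. Indeed, $D$ and $\cN$ are both diagonal in the occupation numbers of the eigenvectors of $P_\pm$, and ${\rm dist}(t,\mathbb Z)\le2t(1-t)$ for $0\le t\le1$. Hence
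\be\label{int}
{\rm dist}(D,\mathbb Z)\le2\cN .
\ee

To bound the second line of (\ref{id}), note that $(\varepsilon_p+\varepsilon_r)K_{pr}=\la e_p,[h,P]e_r\ra$, and that $[h,P]$ involves only the two modes $\beta_n$ and $\alpha_{n+1}$. Let $\varphi^1_\tau$ and $\varphi^2_\tau$ be the result of applying $\epsilon^{-1/2}e^{-\tau|h|}$ to the unit vectors of these two modes. Then
\be\label{K}
K=\int_0^\infty\!d\tau\ \Pi_+\big(|\varphi^1_\tau\ra\la\varphi^2_\tau|-|\varphi^2_\tau\ra\la\varphi^1_\tau|\big)\Pi_- ,
\ee
and $Y=\int Y_\tau\,d\tau$ with the mutually commuting operators $Y_\tau=d(\varphi^2_\tau)c(\varphi^1_\tau)-d(\varphi^1_\tau)c(\varphi^2_\tau)$. Define
\[
S_n(\tau)=\sum_{i=1,2}\big(\|c(\varphi_\tau^i)\Phi\|+\|d(\varphi^i_\tau)\Phi\|\big),\qquad
\cB_n=\int_0^\infty\!d\tau\,\frac{1+\ln(1+1/M_n\tau)}{\sqrt{\tau(1+M_n\tau)}}\,S_n(\tau).
\]
We claim that
\be\label{four}
\|Y\Phi\|+\|Y'\Phi\|+\|\cN\Phi\|+\|Y^2\Phi\|\le C\cB_n .
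\ee
For the first three terms, insert (\ref{K}) once, let an annihilator $c(\varphi^i_\tau)$ or $d(\varphi^i_\tau)$ act on $\Phi$, and bound the other fermion operator by (\ref{heat}). In $Y'$ we let $d$ act first and use $\|2P_+-1\|\le1$. In $\cN$ we use $\|K\|\le1$. For the last term write
\[
Y^2=2\int_0^\infty d\tau\,\Big(\int_\tau^\infty Y_{\tau'}d\tau'\Big)Y_\tau .
\]
By (\ref{heat}) the operator in brackets has norm at most $C\ln(1+1/M_n\tau)$. This proves (\ref{four}).

The Schwarz inequality gives $\cB_n^2\le CM_n^{-1/2}\int\tau^{-1/2}S_n(\tau)^2d\tau$. We sum over the links, using $w_n\le(q/m)^2\epsilon M_n^2$ and then (\ref{Mh}):
\be\label{sum}
\sum_nw_n\cB_n^2\le C\frac{q^2}{m^2}\int_0^\infty\frac{d\tau}{\sqrt\tau}\,\big\la\Gamma\big(e^{-\tau|h|}M^{3/2}e^{-\tau|h|}\big)\big\ra\le C\frac{q^2}{m^2}\la H_0\ra .
\ee

Restoring the link index on $D$, $K$ and $\cN$, let
\[
E_*=E_F+\frac12\sum_nw_n\|K_n\|_2^2,\qquad \cH[\Phi]=\la H_0\ra+\frac12\sum_nw_n\|(D_n-\eta_n)\Phi\|^2 .
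\]
The second line of (\ref{id}) is at most $C\cB_n(1+\cB_n+\|(D_n-\eta_n)\Phi\|)$ in absolute value. By (\ref{sum}) and the Schwarz inequality, every state obeys
\be\label{key}
\big|\la H\ra-E_*-\cH[\Phi]\big|\le C\frac qm\,\big(\cH[\Phi]+W\big).
\ee
The divergent constant $E_*$ does not depend on the probes. At $\nu=0$ we have $\la H\ra=E_*$ in the state $\Psi_0$, while $\cH\ge0$ in all states. Thus
\be\label{vac}
E_*-C\frac qmW\le{\cal E}(0)\le E_* .
\ee
It remains to find the minimum of $\cH$.

\medskip\noindent{\bf Lower bound}\medskip

Let $\hat u_n(t)$ be the convex, piecewise linear function which agrees with $\frac12w_n(t-\eta_n)^2$ at the integers. It exceeds this parabola by at most $\frac12w_n\,{\rm dist}(t,\mathbb Z)$. For a neutral state put $\theta_n=\la D_n\ra$, so that $\theta_0=\theta_N=0$. Jensen's inequality and (\ref{int}) give
\[
\tfrac12w_n\|(D_n-\eta_n)\Phi\|^2\ge\hat u_n(\theta_n)-w_n\la\cN_n\ra .
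\]
Moreover $|\theta_n-\theta_{n-1}|\le\la\Gamma(P_n-P_{n-1})\ra$, so by (\ref{Mh})
\[
\la H_0\ra\ge(1-2\kappa/m)\sum_nM_n|\theta_n-\theta_{n-1}| .
\]

Now set $k_n=\lfloor\theta_n+\zeta\rfloor$, with $\zeta$ uniform in $[0,1)$. The average over $\zeta$ of
\be\label{Ulat}
\frac12\sum_nw_n(k_n-\eta_n)^2+\sum_nM_n|k_n-k_{n-1}|
\ee
is exactly $\sum_n\hat u_n(\theta_n)+\sum_nM_n|\theta_n-\theta_{n-1}|$. This sum is therefore at least $U_\epsilon$, the minimum of (\ref{Ulat}) over integers with $k_0=k_N=0$. In a fixed box the minimizers have a bounded number of jumps, so $U_\epsilon\to U$ as $\epsilon\to0$. Finally, $\sum_nw_n\la\cN_n\ra\le C(q/m)(\cH+W)$ by (\ref{four}) and (\ref{sum}). With (\ref{W}) and $U\le Cq^2A$ we arrive at
\be\label{low}
\cH[\Phi]\ge U-C\delta\,q^2A .
\ee

\medskip\noindent{\bf Upper bound}\medskip

We place a particle near each $y_j$ of the minimizer (\ref{kmin}) and an antiparticle near each $z_j$. Let $y$ run over these $2s$ points and put $M_y=m\Omega(y)$, so that $\sum_yM_y\le U\le Cq^2A$. Choose the proper length
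\[
\lambda=\frac1{m\delta},\qquad\mbox{for which}\qquad\kappa\lambda\le\delta,\quad q^2\lambda\le m\delta .
\]
Within proper distance $4s\lambda$ of $y$ we have $\Omega=\Omega(y)(1+O(\delta))$. The links in this neighborhood have total weight
\be\label{nb}
\sum w_n\le Cq^2\lambda\,\Omega(y)\le C\delta M_y\le C\delta\,q^2A .
\ee
For small $\delta$ the neighborhood cannot exhaust the box, so it has its full length on at least one side of $y$. We can thus choose $2s$ disjoint intervals of proper length $\lambda$, one in each neighborhood.

On each interval take a rescaled copy $\chi_y$ of a fixed smooth bump, and let $\phi_y$ be the normalized spinor proportional to $\chi_y\,(1,\pm1)$. The upper sign is for particles and the lower for antiparticles. From (\ref{h}),
\be\label{pack}
\|(h\mp M_y)\phi_y\|\le C\delta M_y,\qquad\mbox{hence}\qquad\|\Pi_\mp\phi_y\|\le C\delta .
\ee
The state $\prod_jc^\dagger(\phi_{y_j})\,d^\dagger(\phi_{z_j})\,\Psi_0$ is neutral and has norm $1-O(\delta^2)$. Let $\Phi$ be its normalization.

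A one--body operator acts on the $2s$ factors one at a time. So (\ref{pack}) gives $\la H_0\ra\le(1+C\delta)\sum_yM_y$. If the link $n$ lies outside all the neighborhoods, each $\phi_y$ is an eigenvector of $P_n$, and (\ref{pack}) gives $\|(D_n-k(x_n))\Phi\|\le C\delta$. On the remaining links we use $\|D_n\Phi\|\le2s$ and (\ref{nb}). Adding these contributions,
\be\label{up}
\cH[\Phi]\le U+C\delta\,q^2A .
\ee

Combining (\ref{key}), (\ref{vac}), (\ref{low}) and (\ref{up}) with (\ref{loc}), we obtain our main result.

\medskip
{\it For every $\nu_0$ there is a constant $C$ with the following property. For any static metric, any box, any positions $a<b$ and any charge $0<e'\le\nu_0q$,
\be\label{main}
\Big|\,E-\min_k{\cal U}[k]\,\Big|\le C\Big(\frac qm+\sqrt{\frac\kappa m}\,\Big)\,q^2\int_a^b\sqrt g\,dx ,
\ee
provided that $q/m+\sqrt{\kappa/m}\le1/C$. Here $\cal U$ is the functional (\ref{U}).}
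\medskip

Since $U\ge\frac12q^2\,{\rm dist}(\nu,\mathbb Z)^2A$, and since (\ref{free}) and (\ref{hf}) give $E\le\frac12e'^2A$, it follows that
\be
\big[\tfrac12\,{\rm dist}(\nu,\mathbb Z)^2-C\delta\big]\,q^2A\le E\le\tfrac12e'^2A .
\ee
So for a fractional charge and sufficiently heavy fermions, $E$ diverges if and only if $\int_a^b\sqrt g\,dx$ does. This is the heavy fermion counterpart of (\ref{am}). In flat space $U=\min_{k\ge0}[\frac12(e'-kq)^2(b-a)+2km]$, and (\ref{main}) confirms the picture of \cite{col} with an error bound.

\medskip\noindent{\bf Example: global anti--de Sitter space--time}\medskip

The metric
\be\label{ads}
ds^2=\Big(1+\frac{X^2}{R^2}\Big)dt^2-\frac{dX^2}{1+X^2/R^2}
\ee
is global AdS$_2$. It is the example called complete de Sitter space in \cite{am}. With $X=R\tan(x/R)$ we have
\[
\Omega=\sqrt{1+X^2/R^2},\qquad\Omega^2dx=dX,\qquad\kappa\le1/R .
\]
Put the probes at $X=\pm X_0$, and let $\gamma=m/(q^2R)$.

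Extending an interval $S_j$ beyond the probes only increases (\ref{levels}). An interval $[-X_1,X_2]$ between the probes contributes $G_j(X_1)+G_j(X_2)$, where
\[
G_j(X)=m\sqrt{1+X^2/R^2}-q^2(\nu-j+\tfrac12)X .
\]
If $\nu-j+\frac12\le\gamma$, then $G_j$ is positive. Otherwise it is decreasing. Any screening particles therefore sit at the probes, and
\be
U=\min_{k=0,1,\dots}\Big[(e'-kq)^2X_0+2km\sqrt{1+X_0^2/R^2}\,\Big].
\ee

At fixed $\gamma$ and $\nu$ we have $\delta=O(1/qR)$. For widely separated charges, (\ref{main}) becomes
\be\label{stair}
\frac E{q^2A}=\min_{k=0,1,\dots}\Big[\frac12(\nu-k)^2+k\gamma\Big]+O\Big(\frac1{qR}\Big)+O\Big(\frac{R^2}{X_0^2}\Big).
\ee
The minimum is at $k=0$ exactly when
\be\label{thr}
m\ge\Big(\frac{e'}q-\frac12\Big)q^2R .
\ee
Below this mass, the first pair appears in $U$ at $X_0=\gamma R/\sqrt{(\nu-\frac12)^2-\gamma^2}$. Above it, no pair appears at any separation.

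Eq.~(\ref{stair}) is not periodic in $e'/q$. The periodicity found in \cite{am} comes from shifting the boson field by a constant over the whole space, which leaves out terms localized at the two probes. Such terms are proportional to $\Omega(a)+\Omega(b)$, and on (\ref{ads}) this grows as fast as $A$.

\section{Electric field between the charges}

An energy that grows like $\Omega(a)+\Omega(b)$ might be nothing more than a redshifted self--energy, as happens for $m=0$ \cite{bik}. To show that there really is an unbroken string, we now bound the field at each point. In this section $e'/q$ is arbitrary and $\delta$ need not be small.

Define the isoperimetric constant $\xi$ and the mass $m_*$ by
\be
\xi=\inf_{y<z}\frac{\Omega(y)+\Omega(z)}{|[y,z]\cap[a,b]|},\qquad m_*=m-\frac{qe'}\xi ,
\ee
where $y,z$ range over the box. We assume that $m_*>0$ and $m_*\ge6\kappa$.

By (\ref{free}) it suffices to study the free system. Its one--particle Hamiltonian is $h-V$, with $V_i=\sum_{n\ge i}f_n$. Below, $o(1)$ refers to $\epsilon\to0$. By the definition of $\xi$, the intervals with centers $V_i$ and half--lengths $(qe'/\xi+o(1))\Omega_i$ intersect pairwise, so they have a common point. Subtracting this constant from $V$ has no effect on neutral states, and gives $|V|\le(m-m_*+o(1))\Omega$.

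Let $h_s=h-sV$ for $0\le s\le1$. From (\ref{h}) we have ${\rm Re}(\sigma_1h)\ge M$, where Re denotes the Hermitian part. Hence
\be\label{acc}
{\rm Re}(\sigma_1h_s)\ge(1-o(1))\,m_*\Omega .
\ee
No level crosses zero as $s$ varies, so the neutral ground state is always the filled sea of $h_s$. With $G=(h_s-i\omega)^{-1}$, differentiation of this state gives
\be\label{chi}
\frac{d\la L_n\ra}{ds}=\sum_jf_j\chi_{nj},\qquad\chi_{nj}=\chi_{jn}=-\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,{\rm tr}\,(P_nGP_jG).
\ee

Since $\int d\omega\,G^2=0$, we may replace $-P_j$ by $1-P_j$. For $n\le j$ the matrix $P_nG(1-P_j)$ has rank at most one, because $P_nh_s(1-P_n)$ has a single nonzero entry. Its Hilbert--Schmidt norm thus equals its operator norm. Using $G^T=G$, we find
\be\label{chi2}
|\chi_{nj}|\le\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,\|P_nG(1-P_j)\|^2,\qquad n\le j .
\ee

We bound this norm by the method of Combes and Thomas \cite{ct}. Let $r_n$ be the proper coordinate of the site $n$, and put
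\[
\Delta_n=m_*\Omega_n+|\omega|,\qquad\rho_n=\tfrac13m_*r_n,\qquad\tilde S=\sigma_1+i\,{\rm sgn}\,\omega .
\]
Then $\|\tilde S\|=\sqrt2$, and (\ref{acc}) gives ${\rm Re}[\tilde S(h_s-i\omega)]\ge(1-o(1))\Delta$. Conjugation by $e^\rho$ changes only the entries between $\beta_n$ and $\alpha_{n+1}$, each by at most $(\frac13+o(1))m_*\Omega_n$. Therefore the matrix
\[
Z=\Delta^{-1/2}e^{-\rho}(h_s-i\omega)e^\rho\Delta^{-1/2}
\]
obeys ${\rm Re}(\tilde SZ)\ge1-\sqrt2/3-o(1)$. It follows that
\[
\|Z^{-1}\|^2\le\frac2{(1-\sqrt2/3)^2}+o(1)<7.2 .
\]

Now $G=\Delta^{-1/2}e^\rho Z^{-1}e^{-\rho}\Delta^{-1/2}$. For any site $l$ between $i$ and $i'>i$ we have $\Delta_i\Delta_{i'}\ge\Delta_l^2e^{-\kappa(r_{i'}-r_i)}$, and $\frac23m_*-\kappa\ge\frac12m_*$. So
\[
\|P_nG(1-P_j)\|^2\le7.2\max_{i\le n,\ i'>j}\frac{e^{-2(\rho_{i'}-\rho_i)}}{\Delta_i\Delta_{i'}}\le\frac{7.2}{\Delta_l^2}\,e^{-m_*(r_j-r_n)/2},
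\]
where $l$ may be either $n$ or $j$. Integrating over $\omega$ in (\ref{chi2}), we get for both orders of $n$ and $j$
\be
|\chi_{nj}|\le\frac{7.2}{\pi m_*\Omega_j}\,e^{-m_*|r_j-r_n|/2}.
\ee

Finally $0\le f_j\le qe'\epsilon\,\Omega_j^2$, and $\epsilon\,\Omega_j$ is the element of proper length. The sum in (\ref{chi}) is therefore at most $(28.8/\pi+o(1))\,qe'/m_*^2$, which is less than $10\,qe'/m_*^2$. At $s=0$ we have $\la L_n\ra=0$. Integrating over $s$ and using (\ref{free}), we reach the second result.

\medskip
{\it If $m_*=m-qe'/\xi$ is positive and at least $6\kappa$, then at every point between the charges the field of the interacting theory satisfies
\be\label{field}
e'\Big(1-\frac{10\,q^2}{m_*^2}\Big)\le\la F(x)\ra\le e' .
\ee}

Smaller charges have larger $m_*$, so integrating (\ref{hf}) also gives
\be
\frac12e'^2A\,\Big(1-\frac{10\,q^2}{m_*^2}\Big)\le E\le\frac12e'^2A .
\ee

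In flat space $\xi=2/(b-a)$, and the hypothesis fails for a long string, as it must. On (\ref{ads}), however, $\Omega(y)+\Omega(z)\ge(X_z-X_y)/R$, so $\xi\ge1/R$ for all $a$ and $b$. Consequently
\be\label{adsfield}
m\ge qe'R+\max\Big(\frac6R,\,5q\Big)\qquad\mbox{implies}\qquad\la F(x)\ra\ge\frac35\,e'
\ee
everywhere between the probes, however far apart they are. This includes $e'=q$, where a single pair could remove the whole flux. It does not conflict with the screening found in \cite{bik} for $m=0$, but it shows that the presence of charged matter is not enough to break an integer string on AdS$_2$. Eq.~(\ref{stair}) shows that the term $qe'R$ in (\ref{adsfield}) cannot be lowered by more than $q^2R/2$ in the regime of large $qR$, if the field is to stay close to $e'$. The same permanent string occurs, for sufficiently large $m$, on every static space--time on which $\kappa$ is bounded above and $\xi$ is bounded away from zero.

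Some questions are not settled by these bounds. They do not cover light fermions, for which (\ref{am}) remains the available approximation. They hold uniformly as the lattice spacing goes to zero, but they do not prove that this limit exists. The error in (\ref{main}) is proportional to $A$, so it does not resolve the finite energy of a completely broken string in flat space. Lastly, the threshold (\ref{thr}) is established as $qR\to\infty$, and we have not shown that it is a sharp phase transition at finite $qR$.

\end{document}
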